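\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
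\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Salem numbers of every degree]{Automorphisms of K3 surfaces and Salem numbers of every possible degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the set of all Salem degrees of automorphisms of an arbitrary K3 surface, in any characteristic. If some automorphism has positive entropy, this set consists of all even integers between $0$ and the corank of the exceptional sublattice. No elliptic fibration is assumed. In particular, every K3 surface of positive entropy has an automorphism whose entropy is the logarithm of a quadratic unit. As an application, every supersingular K3 surface has automorphisms of each of the Salem degrees $2,4,\dots,22$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

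Throughout, $X$ is a projective K3 surface over an algebraically closed field of arbitrary characteristic, $\NS(X)$ is its N\'eron-Severi lattice, and $\rho(X)=\rk\NS(X)$. The spectral radius of an automorphism $f$ of $X$ on $\NS(X)$ is $1$ or a Salem number (quadratic units being allowed), and its logarithm is the {\it entropy} of $f$. The {\it Salem degree} of $f$ is $0$ in the first case and the degree of the Salem number in the second. We put
$$\SD(X):=\{\text{Salem degree of } f \mid f\in\Aut(X)\}.$$
Yu \cite{Yu16} computed the largest element of $\SD(X)$ when $X$ has enough elliptic fibrations. The purpose of this note is to compute the whole set, for every $X$. Our main results are Theorems \ref{thm:main}, \ref{thm:group} and \ref{thm:appl}.

Two sublattices of $\NS(X)$ are involved. The {\it exceptional sublattice} $E(\NS(X))$ of Nikulin \cite{Ni14} consists of the classes with finite $\Aut(X)$-orbit. The sublattice $L_\infty(X)$ of \cite{Yu16} is spanned by the fiber classes of the elliptic fibrations {\it with infinite automorphism group}, that is, of those preserved by infinitely many automorphisms.

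\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over an algebraically closed field of any characteristic. Suppose $X$ has an automorphism of positive entropy, and let $d=\rho(X)-\rk E(\NS(X))$.
\begin{itemize}
\item[1)] If $d$ is even, then $\SD(X)=\{0,2,4,\dots,d\}$.
\item[2)] If $d$ is odd, then $\SD(X)=\{0,2,4,\dots,d-1\}$.
\end{itemize}
Moreover, $d=\rk L_\infty(X)$ as soon as $L_\infty(X)\ne0$, and this is automatic if $\rho(X)\ge6$.
\end{theorem}

The hypothesis only excludes the case $\SD(X)=\{0\}$, which is classified in \cite{Yu22} and \cite{BM22}. It holds whenever $\rk L_\infty(X)\ge2$. In that situation, Theorem \ref{thm:main} is a special case of a statement about arbitrary groups of isometries (see Sections \ref{sec:lattices} and \ref{sec:salem} for notation):

\begin{theorem}\label{thm:group}
Let $L$ be a hyperbolic lattice and $G\subset{\rm O}^+(L)$ a subgroup. Let $L_\infty(G)$ be the sublattice spanned by the nonzero isotropic vectors with infinite stabilizer in $G$. Suppose $d:=\rk L_\infty(G)\ge2$. Then the Salem degrees of the elements of $G$ are exactly the even integers in $[0,d]$, and $L_\infty(G)^\perp$ is the set of vectors with finite $G$-orbit.
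\end{theorem}

From these theorems we deduce:

\begin{theorem}\label{thm:appl}
Let $X$ and $Y$ be K3 surfaces over algebraically closed fields of arbitrary, possibly different, characteristics.
\begin{itemize}
\item[1)] If $\NS(X)$ is isometric to a sublattice of finite index of $\NS(Y)$, then $\SD(Y)\subset\SD(X)$.
\item[2)] If $X$ is supersingular, i.e.\ $\rho(X)=22$, then $\SD(X)=\{0,2,4,\dots,22\}$.
\end{itemize}
\end{theorem}

The closest earlier results all concern the maximum of $\SD(X)$. They may be summarized as follows.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(1)] If $X$ is supersingular of Artin invariant $1$, then $22\in\SD(X)$ {\rm(\cite{BC16}, \cite{EO15}, \cite{EOY14}, \cite{Sh16})}.
\item[(2)] If the characteristic is not $2$ or $3$ and $d=\rk L_\infty(X)\ge2$, then $\max\SD(X)=2\lfloor d/2\rfloor$ {\rm(\cite[Theorem 1.1]{Yu16})}.
\item[(3)] In the situation of Theorem \ref{thm:appl} 1), $\max\SD(Y)\le\max\SD(X)$ provided the cone conjecture holds for $X$ and $Y$ {\rm(\cite{Br16}, extending \cite[Theorem 1.2]{Yu16})}.
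\item[(4)] If $X$ is supersingular, then $22\in\SD(X)$, with the possible exception of Artin invariant $10$ in characteristic $2$ {\rm(\cite{Yu16}, \cite{Br16})}.
\end{itemize}
\end{theorem}

The difficult degree turns out to be the smallest one. The degrees $\ge4$ in Theorem \ref{thm:group} are obtained by running Yu's argument on a chain of subgroups generated by unipotent elements. But two unipotent elements already act on a space of dimension $4$ in general. There they generate a subgroup of $\SL_2(K)$, with $K$ imaginary quadratic, which is usually of infinite covolume. To reach degree $2$, we show in Section \ref{sec:number} that such a group always contains two non-commuting unipotent elements which are simultaneously conjugate into $\SL_2(\Q)$. The proof uses lattice point counting in $\SL_2(\Z)$. The surfaces with $L_\infty(X)=0$ are treated by means of reflections in Section \ref{sec:group}.

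\section{Preliminaries on hyperbolic lattices and elliptic fibrations}\label{sec:lattices}

In this section, we set up notation and compare $\Aut(X)$ with a group defined by the lattice $\NS(X)$ alone.

\subsection{Hyperbolic lattices}

Let $L$ be a hyperbolic lattice, i.e.\ a lattice of signature $(1,\rk L-1)$. We fix a component of $\{x\in L_\R\mid x^2>0\}$, the positive cone, and denote its stabilizers in ${\rm O}(L)$ and ${\rm SO}(L)$ by ${\rm O}^+(L)$ and ${\rm SO}^+(L)$. Two distinct isotropic lines of $L_\R$ are never orthogonal. For a subgroup $G\subset{\rm O}^+(L)$ we use the following notation:

\smallskip
$E(G)$ is the sublattice of vectors with finite $G$-orbit;

$\sE_\infty(G)$ is the set of primitive isotropic $e\in L$ in the closure of the positive cone whose stabilizer $G_e$ is infinite;

$L_\infty(G)$ is the sublattice spanned by $\sE_\infty(G)$.
\smallskip

Let $e\in L_\Q$ be nonzero and isotropic, and let $v\in L_\Q$ be orthogonal to $e$. Put $N_{e,v}(x)=(x,e)v-(x,v)e$. Then
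\begin{equation}\label{eq:N}
N_{e,v}^2(x)=-v^2(x,e)e,\qquad N_{e,v}^3=0,
\end{equation}
and $T_{e,v}:=\exp(N_{e,v})$ is an isometry of $L_\Q$. If $v\notin\Q e$, equivalently $v^2<0$, we call $T_{e,v}$ an {\it Eichler transformation}.

\begin{lemma}\label{lem:eichler}
If $e\in\sE_\infty(G)$, then $G$ contains an Eichler transformation $T_{e,v}$.
\end{lemma}

\begin{proof}
The lattice $e^\perp/\Z e$ is negative definite, so some $g\ne1$ in $G_e$ acts trivially on it. Then there is $v\in e^\perp\otimes\Q$ with $g(x)=x-(x,v)e$ for $x\in e^\perp$. The isometry $g'=T_{e,v}^{-1}g$ is the identity on $e^\perp$. For $y\notin e^\perp$ this forces $g'(y)-y\in\Q e$, and $g'(y)^2=y^2$ then gives $g'(y)=y$. So $g=T_{e,v}$, and $v\notin\Q e$ because $g\neq1$.
\end{proof}

Now let $L$ be even. A {\it root} is a vector of square $-2$. The hyperplanes orthogonal to the roots are locally finite in the positive cone and cut it into chambers, which the Weyl group permutes transitively. Let $\Gamma(L)\subset{\rm O}^+(L)$ be the stabilizer of a chamber. It is well defined up to conjugacy. Root lattices are taken negative definite.

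\begin{theorem}[Nikulin \cite{Ni83}, see {\cite[Sections 3 and 4]{Ni14}}]\label{thm:nikulin}
Let $L$ be an even hyperbolic lattice with $\sE_\infty(\Gamma(L))=\emptyset$.
\begin{itemize}
\item[i)] For every primitive isotropic $e\in L$, the roots of $e^\perp/\Z e$ span a sublattice of finite index.
\item[ii)] If $\rk L\ge5$ and $\Gamma(L)$ is infinite, then $\rk L=5$, and $L$ is one of the lattices $\langle2^m\rangle\oplus D_4$ $(m\ge5)$, $\langle2\cdot3^{2m-1}\rangle\oplus A_2\oplus A_2$ $(m\ge2)$.
\end{itemize}
\end{theorem}

\subsection{Elliptic fibrations on K3 surfaces}

The ample cone of $X$ is a chamber of $\NS(X)$. Let $\Gamma_X$ be its stabilizer, and let $G_X\subset\Gamma_X$ be the image of $\Aut(X)$. The kernel of $\Aut(X)\to G_X$ is finite, and the primitive isotropic nef classes are the fiber classes of the elliptic and quasi-elliptic fibrations on $X$ (\cite{PS71}, \cite{RS81}). The next lemma is essentially known (cf.\ \cite{Ni14}, \cite[Lemma 2.1]{Yu16}). We include a proof because we need it in every characteristic.

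\begin{lemma}\label{lem:K3}
\begin{itemize}
\item[i)] $\sE_\infty(G_X)=\sE_\infty(\Gamma_X)$, and this is the set of fiber classes of the elliptic fibrations with infinite automorphism group.
\item[ii)] If $\rho(X)\le5$, then $G_X$ has finite index in $\Gamma_X$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $e\in\sE_\infty(\Gamma_X)$. It suffices to show that $e$ is the class of an elliptic fibration and lies in $\sE_\infty(G_X)$. Take an Eichler transformation $T=T_{e,v}\in\Gamma_X$. After passing to a power, $v\in\NS(X)$. For an ample class $h$, the classes $T^n(h)/n^2$ tend to a positive multiple of $e$. So $e$ is nef and defines a fibration, with generic fiber $F$, say.

The isometry $T$ permutes the finitely many classes of smooth rational curves orthogonal to $e$. A power of $T$ fixes them, so $v$ is orthogonal to all fiber components. As $v^2<0$, it is not in their $\Q$-span. Hence $\xi=v|_F$ is a divisor class of degree $0$ and of infinite order. In particular the fibration is not quasi-elliptic, because ${\rm Pic}^0$ of a cuspidal cubic in positive characteristic is torsion. Translation by $\xi$ on $F$ extends to an automorphism $f$ of the minimal surface $X$, and $f^*e=e$. Since $((f^n)^*h-h)|_F=\pm n(h,e)\xi$, the isometry $f^*$ has infinite order.

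ii) In characteristic $\ne2$ this is \cite{PS71} and \cite[Theorem 6.1]{LM11}. As noted at the end of \cite{LM11}, the proof given there covers K3 surfaces of finite height in characteristic $2$ as well. Finally, $X$ has finite height because $\rho(X)<22$, by the Tate conjecture (\cite{Ar74}, \cite{KM16}).
\end{proof}

\section{Preliminaries on Salem numbers}\label{sec:salem}

A {\it Salem polynomial} is a monic irreducible polynomial in $\Z[t]$ with two real roots $\lambda>1$ and $\lambda^{-1}$ whose other roots, if any, lie on the unit circle. The root $\lambda$ is a {\it Salem number}. Its degree is even, and its positive powers are Salem numbers of the same degree.

Let $L$ be a hyperbolic lattice and $g\in{\rm O}^+(L)$. The irreducible factors of the characteristic polynomial of $g$ are cyclotomic, apart from at most one simple Salem factor (\cite{Mc02}, \cite[Proposition 3.2]{Yu16}). The {\it Salem degree} of $g$ is the degree of this factor, or $0$ if there is none. The eigenlines for $\lambda^{\pm1}$ are isotropic, and the orthogonal complement of their span is negative definite. We write $\SD(G)$ for the set of Salem degrees of the elements of a subgroup $G$. Neither $\SD(G)$ nor $E(G)$ changes when $G$ is replaced by a subgroup of finite index.

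We will use the following criterion. It originates in \cite{BC16} and \cite{EOY14} and rests on a Zariski density theorem of Benoist and de la Harpe.

\begin{theorem}[{\cite[Theorem 4.1]{Yu16}}]\label{thm:criterion}
Let $L$ be a hyperbolic lattice of rank $r\ge3$. If a subgroup $H\subset{\rm SO}^+(L)$ acts irreducibly on $L_\R$, then $2\lfloor r/2\rfloor\in\SD(H)$.
\end{theorem}

\section{Two results from number theory}\label{sec:number}

In this section, $K$ is an imaginary quadratic field, $\sO$ is its ring of integers, and $\Nm$ denotes the norm of an element or ideal. We write $c(g)$ for the lower left entry of $g\in\SL_2(K)$, and put
$$u^+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad u^-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
We shall prove the following two theorems. The first is needed only for the second.

\begin{theorem}\label{thm:product}
Let $\kappa,\mu\in\sO$ be linearly independent over $\Q$. Suppose that no prime number divides $\Nm(\kappa n+\mu)$ for all $n\in\Z$. Then there are $k\ge1$ and integers $n_1,\dots,n_k$, not necessarily distinct, with $\prod_{i=1}^k(\kappa n_i+\mu)\in\Q$.
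\end{theorem}

\begin{theorem}\label{thm:fuchsian}
For every $z\in K^\times$, the group generated by $A=u^+(1)$ and $B=u^-(z)$ contains a unipotent matrix $P$ with $c(P)\in\Q^\times$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:product}}

If no product is rational, we can order the ideals so that all values $\kappa n+\mu$ are positive. We will contradict this by counting. Passing from products to such a dual problem is a classical device, see Elliott \cite{El85}. The use of binary forms to study roots of quadratic congruences follows Hooley \cite{Ho63}, and the average over a small auxiliary factor is modeled on the bilinear estimates of Duke, Friedlander and Iwaniec \cite{DFI95}.

The main analytic input is the case of the full modular group in \cite[Theorem 1.3]{BGS11}: there are $c_0,\varepsilon_0>0$ and an integer $q_0\geq 1$ such that, uniformly for squarefree $q$ prime to $q_0$ and $g_0\in\SL_2(\Z/q)$,
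\begin{equation}\label{eq:count}
\#\{g\in\SL_2(\Z)\mid \|g\|\le T,\ g\equiv g_0 \bmod q\}=\frac{c_0T^2}{|\SL_2(\Z/q)|}+O(q^3T^{2-\varepsilon_0}).
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm of a matrix.

\begin{definition}
An {\it admissible triple} $(\ell,\fa,M)$ consists of a nonzero ideal $\fa\subset\sO$, a polynomial $\ell(n)=\kappa n+\mu$ with $\kappa,\mu\in\fa$ linearly independent over $\Q$, and a positive integer $M$, subject to the following condition. Write
$$Q(n)=\Nm\ell(n)/\Nm\fa=an^2+bn+c\in\Z[n],\qquad\Delta=b^2-4ac<0.$$
Then every prime dividing $2a\Delta\Nm\fa$ divides $M$, and $Q(n)$ is prime to $M$ for all $n\in\Z$.
\end{definition}

Fix an admissible triple. Implied constants may depend on it. The number $\Delta$ is the discriminant of $K$ times $[\fa:\Z\kappa+\Z\mu]^2$, so all ramified primes divide $M$. Let $\sB_M$ be the set of ideals of $\sO$ that are prime to $M$ and not divisible by an integer $>1$. These are the products of split primes not dividing $M$ in which no prime occurs together with its conjugate. Let $\sB_M(x)$ be the set of those of norm $\le x$. The series
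$$\sum_{\fb\in\sB_M}(\Nm\fb)^{-s}=\prod_{p\nmid M,\ p\text{ split}}\frac{1+p^{-s}}{1-p^{-s}}$$
agrees with $\zeta_K(s)/\zeta(2s)$ up to finitely many Euler factors. So the Wiener--Ikehara theorem gives $\gamma_M>0$ with
\begin{equation}\label{eq:density}
|\sB_M(x)|\sim\gamma_Mx,\qquad\gamma_{qM}=\frac{q-1}{q+1}\,\gamma_M\quad\text{for split primes } q\nmid M.
\end{equation}

The ideal $\fc(n):=\ell(n)\fa^{-1}$ has norm $Q(n)$. It lies in $\sB_M$, since $\ell(n)\in p\fa$ would imply that $p$ divides $[\fa:\Z\kappa+\Z\mu]$, hence $M$. For $\fb\in\sB_M$ of norm $m$, we have $\sO/\fb\simeq\Z/m$, and $\kappa$ is a unit in this ring. Therefore the integers $n$ with $\fb\mid\fc(n)$ form one class modulo $m$. Let $r(\fb)$ be its representative $r$ with $0\le Q'(r)<2am$.

Let $\sP$ be a set containing exactly one prime ideal above each split prime $p\nmid M$. For large $x$, put
$$D=x^{\varepsilon_0/28},\qquad\Pi=\{\fp\in\sP\mid D<\Nm\fp\le2D\},\qquad\Lambda=\sum_{\fp\in\Pi}(a\Nm\fp)^{-1/2}.$$
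By the prime number theorem for arithmetic progressions, $\Lambda\gg D^{1/2}/\log D$. For $\fb\in\sB_M$ and an interval $J\subset[1/3,3]$ of length $|J|$, let $d_J(\fb)$ be the number of triples $(\fb',\fp,n)\in\sB_M\times\Pi\times\Z$ such that
$$\fc(n)=\fb\fb'\fp,\qquad Q'(n)\ge0,\qquad(\Nm\fb'/\Nm\fb)^{1/2}\in J.$$

\begin{lemma}\label{lem:variance}
Uniformly in $J$, we have $\displaystyle\sum_{\fb\in\sB_M(4x)}\bigl|d_J(\fb)-|J|\Lambda\bigr|\ll x\Lambda^{1/2}$.
\end{lemma}

\begin{proof}
For $\fb\in\sB_M(4x)$, put $m=\Nm\fb$, $r=r(\fb)$, and
$$F_\fb(k)=Q(r+mk)/m=amk^2+Q'(r)k+Q(r)/m.$$
We identify a binary quadratic form $F$ with the polynomial $F(k)=F(k,1)$. Then $F_\fb$ is an integral positive definite form of discriminant $\Delta$, with coefficients $O(x)$. It determines $m$ and $r$, and hence $\fb$, which is the only divisor of $\fc(r)$ of norm $m$. Let $F_1,\dots,F_h$ represent the $\SL_2(\Z)$-classes of integral positive definite forms of discriminant $\Delta$. By definiteness, $F_\fb=F_i\circ g$ for some $i$ and some $g\in\SL_2(\Z)$ with $\|g\|\le T$, where $T$ is a constant multiple of $x^{1/2}$.

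We now describe the triples counted by $d_J(\fb)$ with given $\fp$, of norm $p$. In such a triple $n=r+mk$ with $k\ge0$, and $\Nm\fb'=F_\fb(k)/p$. Put $s_\fp=Q'(r(\fp))$, so that $s_\fp^2\equiv\Delta\not\equiv0\pmod p$. We have $\fp\mid\fc(n)$ if and only if $Q'(n)\equiv s_\fp\pmod p$, and in that case $\bar\fp\nmid\fc(n)$. Since $Q'(n)=F_\fb'(k)$, the prime $\fp$ divides $\fc(n)\fb^{-1}$ if and only if $F=F_\fb$ satisfies
\begin{equation}\label{eq:cong}
F(k)\equiv0,\qquad F'(k)\equiv s_\fp\pmod p.
\end{equation}
Next,
$$\frac{F_\fb(k)}{am}=\Bigl(k+\frac{Q'(r)}{2am}\Bigr)^2+\frac{|\Delta|}{(2am)^2},$$
so $(F_\fb(k)/mp)^{1/2}=(a/p)^{1/2}(k+O(1))$. Thus the set of $k\ge0$ for which this number lies in $J$ contains a set $I_\fp^-$ and is contained in a set $I_\fp^+$, where the $I^\pm_\fp$ are independent of $\fb$ and consist of $|J|(p/a)^{1/2}+O(1)<p$ consecutive integers. Let $\xi^\pm_\fp(F)$ be the number of $k\in I^\pm_\fp$ satisfying \eqref{eq:cong}. Then
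\begin{equation}\label{eq:sandwich}
\sum_{\fp\in\Pi}\xi_\fp^-(F_\fb)\le d_J(\fb)\le\sum_{\fp\in\Pi}\xi_\fp^+(F_\fb).
\end{equation}

Fix one of the two signs and omit it. We have $\xi_\fp(F)\in\{0,1\}$, since the derivative of a quadratic polynomial takes opposite values at its two roots. The $p(p+1)$ forms of discriminant $s_\fp^2$ over $\F_p$ are a single $\SL_2(\F_p)$-orbit, and for each $k$ exactly $p$ of them satisfy \eqref{eq:cong}. So $g\mapsto\xi_\fp(F_i\circ g)$ has mean $m_\fp:=|I_\fp|/(p+1)$ on $\SL_2(\F_p)$, and
$$\sum_{\fp\in\Pi}m_\fp=|J|\Lambda+O(1).$$
Distinct $\fp,\fp'\in\Pi$ have distinct norms $p,p'$, so the corresponding functions are independent on $\SL_2(\Z/pp')=\SL_2(\F_p)\times\SL_2(\F_{p'})$. We expand the square below into $O(D^2)$ terms. To each we apply \eqref{eq:count} with $q=p$ or $q=pp'$, summing over at most $q^3$ classes. This gives
$$\sum_{\|g\|\le T}\Bigl(\sum_{\fp\in\Pi}\bigl(\xi_\fp(F_i\circ g)-m_\fp\bigr)\Bigr)^2\ll T^2\sum_{\fp\in\Pi}m_\fp+D^{14}T^{2-\varepsilon_0}\ll x\Lambda.$$
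Sum over $i$ and keep one pair $(i,g)$ for each $\fb\in\sB_M(4x)$. The Cauchy--Schwarz inequality and \eqref{eq:sandwich} then prove the lemma.
\end{proof}

We call $\fb,\fb'\in\sB_M$ {\it adjacent} if $\fb\fb'\fp=\fc(n)$ for some $\fp\in\sP$ and $n\in\Z$.

\begin{lemma}\label{lem:transfer}
There are $C,\eta>0$ such that the following holds for all large $x$. Let $S\subset\sB_M(4x)$ and $S'\subset\sB_M(x)$. Suppose $S'$ contains every element of $\sB_M(x)$ which is adjacent to an element of $S$. Then $|S|\le4|S'|+Cx^{1-\eta}$.
\end{lemma}

\begin{proof}
Let $\theta=\Lambda^{-1/4}$, $J=[1/(2+\theta),1/2]$ and $J'=[2,2+\theta]$. Exchanging the roles of $\fb$ and $\fb'$ gives
$$\sum_{\fb\in S}d_J(\fb)\le\sum_{\fb'\in S'}d_{J'}(\fb').$$
Since $|J|=\theta/(4+2\theta)$ and $|J'|=\theta$, Lemma \ref{lem:variance} yields
$$|S|\le(4+2\theta)|S'|+O(x\Lambda^{-1/2}\theta^{-1})=4|S'|+O(x\Lambda^{-1/4}).$$
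Finally, $\Lambda$ exceeds a fixed positive power of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Take $\fa=\sO$, $\ell(n)=\kappa n+\mu$ and $M=2a|\Delta|$. By hypothesis and the Chinese remainder theorem, some $Q(n_0)$ is prime to $M$. After replacing $\ell(n)$ by $\ell(n_0+Mn)$, the triple $(\ell,\sO,M)$ is admissible.

Let $\mathcal I$ be the group of fractional ideals prime to $M$, modulo those generated by rational numbers. It is free abelian, $\sB_M$ is a set of representatives, and conjugation acts on it as inversion. As $\sO^\times$ is finite, it suffices to show that the semigroup generated by the $\fc(n)$ in $\mathcal I$ contains $1$.

Suppose it does not. By Zorn's lemma it lies in a maximal subsemigroup $\mathcal I^+$ not containing $1$. For each $y\ne1$, one of $y^{\pm1}$ lies in $\mathcal I^+$. Indeed, otherwise maximality gives $y^{-i},y^{j}\in\mathcal I^+$ for some $i,j\ge1$, and then $1\in\mathcal I^+$. So $\mathcal I^+$ defines a total order on the group $\mathcal I$, in which $\fc(n)>1$ for all $n$. Let $\sP$ be the set of prime ideals $\fp\in\sB_M$ with $\fp<1$. Then $\fb\fb'>1$ whenever $\fb$ and $\fb'$ are adjacent.

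For $\ft\in\mathcal I$, let $R_\ft(x)$ be the number of $\fb\in\sB_M(x)$ with $\fb>\ft$. By conjugation, it is also the number of those with $\fb<\ft^{-1}$. If $\fb<\ft^{-1}$ and $\fb'$ is adjacent to $\fb$, then $\fb'>\ft$. Hence Lemma \ref{lem:transfer} gives, for large $x$ and uniformly in $\ft$,
$$\frac{R_\ft(4x)}{4x}\le\frac{R_\ft(x)}{x}+Cx^{-\eta}.$$
Choose $j_0$ so large that this holds for $x\ge4^{j_0}$, that $\sum_{j\ge j_0}C4^{-\eta j}\le\gamma_M/8$, and that $|\sB_M(4^{j_0})|>1$. Let $\ft$ be the greatest element of $\sB_M(4^{j_0})$. Then $R_\ft(4^{j_0})=0$, and therefore
\begin{equation}\label{eq:few}
R_\ft(4^j)\le\gamma_M4^j/8\qquad(j\ge j_0).
\end{equation}

Write $\ft$ as a product of $h\ge1$ prime ideals, let $\bar\fq$ be the greatest of them, and put $q=\Nm\fq\ge3$. Then $\ft\le\fq^{-h}$. Choose $n_1$ such that $\fq$ divides $\ell(n_1)$ exactly $h$ times. The triple
$$\bigl(\ell(n_1+q^{h+1}n),\ \fq^h,\ qM\bigr)$$
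is admissible, with $a$ and $\Delta$ replaced by $aq^{h+2}$ and $\Delta q^2$. Its ideals $\fc(n_1+q^{h+1}n)\fq^{-h}$ are all $>\ft$. So if $\fb,\fb'$ are adjacent for this triple (and the primes of $\sP$ not above $q$), then $\fb<1$ implies $\fb'>\ft$. Exactly half of the elements $\ne\sO$ of $\sB_{qM}(4x)$ are $<1$. For $x=4^j\to\infty$, Lemma \ref{lem:transfer} and \eqref{eq:few} thus give
$$\tfrac12\bigl(|\sB_{qM}(4x)|-1\bigr)\le4R_\ft(x)+o(x)\le\tfrac12\gamma_Mx+o(x).$$
But by \eqref{eq:density} the left side is asymptotic to $2\gamma_{qM}x\ge\gamma_Mx$. This contradiction completes the proof of Theorem \ref{thm:product}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fuchsian}}

The next lemma allows us to multiply lower left entries, up to rational factors, without leaving the group.

\begin{lemma}\label{lem:merge}
Let $P_1,P_2,P_3\in\SL_2(K)$ be unipotent, with $z_i:=c(P_i)\notin\Q$. Then the group generated by $A,P_1,P_2,P_3$ contains a matrix $g$ with $c(g)\in\Q^\times z_1z_2z_3$.
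\end{lemma}

\begin{proof}
If $z_iz_j\in\Q$ for some $i\ne j$, we may take $g$ to be the remaining $P_k$. So assume this is not the case. Write $P_i=u^+(\pi_i)u^-(z_i)u^+(-\pi_i)$ with $\pi_i\in K$, and put $\delta_i=\pi_{i+1}-\pi_i$ and $w_i=1/z_i$. We look for $g$ of the form
$$g=P_1^{b_1}A^nP_2^{b_2}A^mP_3^{b_3},\qquad n,m\in\Z,\quad b_i\in\Z\setminus\{0\}.$$
Multiplying out, we find $c(g)=b_1b_2b_3z_1z_2z_3\,\omega$, where, with $y_i=w_i/b_i$,
\begin{align*}
\omega={}&(n+\delta_1)(m+\delta_2)+(y_2+y_3)(n+\delta_1)+(y_1+y_2)(m+\delta_2)\\
&+y_1y_2+y_1y_3+y_2y_3.
\end{align*}
We need $\omega\in\Q^\times$. Let $\phi:K\to\Q$ be $\Q$-linear with kernel $\Q$. Then $b_1b_2b_3\phi(\omega)=nU+mV+W$, where $U,V,W\in\Q[b_1,b_2,b_3]$ are
\begin{align*}
U&=b_1\bigl(\phi(\delta_2)b_2b_3+\phi(w_2)b_3+\phi(w_3)b_2\bigr),\\
V&=b_3\bigl(\phi(\delta_1)b_1b_2+\phi(w_1)b_2+\phi(w_2)b_1\bigr),\\
W&=\phi(w_2w_3)b_1+\phi(w_1w_3)b_2+\phi(w_1w_2)b_3+(\text{terms of degree }\ge2).
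\end{align*}
The numbers $\phi(w_i)$ and $\phi(w_iw_j)$, $i\ne j$, are all nonzero. So the bracketed factors of $U$ and $V$ are irreducible and involve different pairs of variables. Thus $U$ and $V$ are coprime, and their common zero set $Z\subset\C^3$ has dimension at most $1$.

We indicate homogeneous parts by subscripts. The plane $W_1=0$ is neither of the two planes that form $U_2=0$. So there is $\beta\in\Q^3$ with $W_1(\beta)=0$ and $U_2(\beta)\ne0$. Choose $\beta'\in\Q^3$ with $W_1(\beta')=-W_2(\beta)$, and consider the curve
$$b(t)=t\beta+t^2\beta'+t^3\beta''.$$
The vectors $\beta''$ for which $b(t)\in Z$ for some $t\in\C^\times$ form the image of $Z\times\C^\times$ under a morphism, a set of dimension at most $2$. Choose $\beta''\in\Q^3$ outside this set and such that $b_1b_2b_3V$ does not vanish at $b(1)$. Then $U(b(t))/t^2$ and $V(b(t))/t^2$ are nonzero polynomials without a common root, and $t^3$ divides $W(b(t))$. Hence there are $n(t),m(t)\in t\,\Q[t]$ with
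$$n(t)U(b(t))+m(t)V(b(t))+W(b(t))=0.$$

Let $t$ be a large and sufficiently divisible integer. Then $b_i,n,m,U,V$ take integer values, $b_1b_2b_3UV\ne0$, and $\omega\in\Q$. This remains true if $(n,m)$ is replaced by $(n+jV,m-jU)$ with $j\in\Z$. As a polynomial in $j$, the number $\omega$ has leading term $-UVj^2$. So $\omega\ne0$ for suitable $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fuchsian}]
We may replace $B$ by a positive power. So we may assume that $z\in\sO$ and, replacing $z$ by $\Nm(z)z$, that every prime dividing $\nu:=\Nm(z)$ divides $\tau:=z+\bar z$.

Let $\sZ\subset K^\times/\Q^\times$ be the set of classes of the nonzero $c(P)$, for $P\in\langle A,B\rangle$ unipotent. Suppose $1\notin\sZ$. In particular $z\notin\Q$. Since $c(gAg^{-1})=-c(g)^2$, the set $\sZ$ contains $c(g)^2$ for all $g\in\langle A,B\rangle$ with $c(g)\ne0$. Together with Lemma \ref{lem:merge}, this shows that
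$$z_1,z_2,z_3\in\sZ\quad\Longrightarrow\quad z_1^2\in\sZ\ \text{ and }\ (z_1z_2z_3)^2\in\sZ.$$
It follows by induction that
\begin{equation}\label{eq:odd}
z_1,\dots,z_{2j+1}\in\sZ\quad\Longrightarrow\quad(z_1\cdots z_{2j+1})^{2^j}\in\sZ;
\end{equation}
for the induction step, apply the second rule to the $2^{j-1}$-th powers of $z_1\cdots z_{2j-1}$, $z_{2j}$ and $z_{2j+1}$.

Now consider
$$c(BAB^b)=z+bz(1+z)=\bigl(1+b(1+\tau)\bigr)z-b\nu.$$
As $1+\tau$ is prime to $\nu$, there is an integer $b_0$ with $1+b_0(1+\tau)\equiv0\pmod{\nu^2}$. Put $\ell(n)=c(BAB^b)/\nu$ with $b=b_0+\nu^2n$. This is a linear polynomial with coefficients in $\sO$. They are independent over $\Q$, because $z$ and $z(1+z)$ are. We have $\ell(n)\equiv-b_0\pmod{\nu\sO}$, so $\Nm\ell(n)$ is prime to $\nu$. For a prime $p\nmid\nu$, choose $n$ with $p\mid b$. Then $\nu\ell(n)\equiv z\pmod{p\sO}$, so $p\nmid\Nm\ell(n)$.

Thus Theorem \ref{thm:product} applies to $\ell$. Since $\ell(n)^2\in\sZ$, we obtain $z_1,\dots,z_k\in\sZ$ with product $1$. The $2k-1$ elements $z_1^2,z_2,z_2,\dots,z_k,z_k$ of $\sZ$ also have product $1$. So $1\in\sZ$ by \eqref{eq:odd}, a contradiction.
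\end{proof}

\section{Observations from group theory}\label{sec:group}

In this section, $L$ is a hyperbolic lattice. We first study groups generated by Eichler transformations, and then the groups $\Gamma(L)$ that contain none.

\subsection{Groups generated by Eichler transformations}

The following lemma adapts \cite[Theorems 4.4 and 5.1]{Yu16}.

\begin{lemma}\label{lem:irreducible}
Let $H\subset{\rm O}^+(L)$ be generated by Eichler transformations $T_{e_i,v_i}$, $1\le i\le k$, where the $e_i$ are not all proportional. Let $W\subset L_\Q$ be the span of all $e_i$ and $v_i$. Then $\dim W\ge3$ and $2\lfloor\dim W/2\rfloor\in\SD(H)$.
\end{lemma}

\begin{proof}
Say $e_1$ and $e_2$ are not proportional. They span a hyperbolic plane not containing $v_1$. So $W$ is hyperbolic of dimension $\ge3$. The group $H$ acts trivially on $W^\perp$, and acts on $W$ through ${\rm SO}^+(L\cap W)$. By Theorem \ref{thm:criterion}, it is enough to show that $W_\R$ is irreducible.

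An $H$-stable subspace $V\subset W_\R$ is stable under each $N_{e_i,v_i}=\log T_{e_i,v_i}$. Suppose $(x,e_i)\ne0$ for some $x\in V$ and some $i$. Then $e_i\in V$ by \eqref{eq:N}, and hence $v_i\in V$. For every $j$, one of $x$ and $e_i$ is not orthogonal to $e_j$, so $e_j,v_j\in V$ as well. Thus $V=W_\R$. If instead $V$ is orthogonal to all $e_i$, then its orthogonal complement in $W_\R$ is $H$-stable and contains $e_1$. By the first case this complement is $W_\R$, so $V=0$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $G\subset{\rm O}^+(L)$ be a subgroup with $\rk L_\infty(G)\ge2$. Then $G$ contains Eichler transformations $T_{e_1,v_1}$, $T_{e_2,v_2}$ such that $e_1,e_2$ are not proportional and $e_1,v_1,e_2,v_2$ span a space of dimension $3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:eichler}, there are Eichler transformations $T_i=T_{e_i,v_i}\in G$, $i=1,2$, with $e_1,e_2$ not proportional. We may assume that the span $W$ of the four vectors has dimension $4$. The group $\langle T_1,T_2\rangle$ acts trivially on $W^\perp$, so it is enough to work in $W$.

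The complement of $\langle e_1,e_2\rangle$ in $W$ is a negative definite plane, hence similar to an imaginary quadratic field $K$ with its norm form. After rescaling the form, we can therefore identify $W$ with the space of Hermitian $2\times2$ matrices $x$ over $K$, with $(x,x)=2\det x$, so that $e_1,e_2$ are multiples of $f_1={\rm diag}(1,0)$ and $f_2={\rm diag}(0,1)$. The group $\GL_2(K)$ acts on $W$ by the similitudes $x\mapsto gx\,{}^t\bar g$. A direct computation shows that $u^+(t)$ acts as $T_{f_1,v(t)}$ and $u^-(t)$ acts as $T_{f_2,v(\bar t)}$, where $v(t)=\left(\begin{smallmatrix}0&t\\ \bar t&0\end{smallmatrix}\right)$. So $T_1$ and $T_2$ are induced by $u^+(t_1)$ and $u^-(t_2)$ for some $t_1,t_2\in K^\times$.

This pair of matrices is $\GL_2(K)$-conjugate to $A=u^+(1)$, $B=u^-(t_1t_2)$. Let $P$ be given by Theorem \ref{thm:fuchsian}, and put $c=c(P)\in\Q^\times$. Conjugation by a suitable $u^+(\pi)$ takes $A,P$ to $u^+(1),u^-(c)$. Hence two elements of $\langle T_1,T_2\rangle$ are conjugate, by one similitude of $W$, to $T_{f_1,v(1)}$ and $T_{f_2,cv(1)}$. They have the required property.
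\end{proof}

\subsection{Groups without Eichler transformations}

\begin{lemma}\label{lem:max}
Let $G\subset{\rm O}^+(L)$ be a subgroup with $2\in\SD(G)$, and let $d=\rk L-\rk E(G)$. Then $\max\SD(G)=2\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
Let $g$ be the square of an element of $G$ of Salem degree $2$, and let $\lambda$ be its spectral radius. Let $\mathcal A$ be the set of $\lambda^{\pm1}$-eigenlines of the $G$-conjugates of $g$. The nontrivial automorphism $\sigma$ of $\Q(\lambda)$ exchanges the two eigenlines of each conjugate. So $\mathcal A$ spans $W_\R$ for a $G$-stable hyperbolic subspace $W\subset L_\Q$.

As $W^\perp$ is negative definite, $L\cap W^\perp\subset E(G)$. Conversely, a vector of $E(G)$ is fixed by a power of each conjugate of $g$, so it is orthogonal to $W$. Hence $\dim W=d$, and all Salem degrees are at most $d$. This settles the case $d=2$.

Let $d\ge3$. The conjugates of $g$ are squares in $G$, so the group $H$ they generate acts on $W$ through ${\rm SO}^+(L\cap W)$. Let $V\ne0$ be an $H$-stable subspace of $W_\R$. Each $l\in\mathcal A$ is the $\lambda$-eigenline of a conjugate $h$ of $g^{\pm1}$. If $x\in V$ is not orthogonal to $l^\sigma$, then $\lambda^{-n}h^n(x)$ tends to a nonzero vector of $l$, so $l\subset V$. As $W$ is nondegenerate, $V$ therefore contains some $l_0\in\mathcal A$. Distinct isotropic lines are not orthogonal, so $V$ contains every $l\ne l_0^\sigma$. Since $|\mathcal A|\ge3$, one of these differs from $l_0$, and so $V$ contains $l_0^\sigma$ too. Thus $V=W_\R$, and Theorem \ref{thm:criterion} finishes the proof.
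\end{proof}

For $v\in L$ with $v^2<0$, let $s_v(x)=x-2(x,v)v/v^2$ be the reflection in $v$.

\begin{lemma}\label{lem:reflection}
Let $G\subset{\rm O}^+(L)$ contain an element $g$ with Salem factor $S$ and a reflection $s_v$. If $v$ is not orthogonal to $\ker S(g)$, then $2\in\SD(G)$.
\end{lemma}

\begin{proof}
The eigenlines of $g$ for the roots of $S$ are Galois conjugate, so $v$ is orthogonal to none of them. Hence the components $v_\pm$ of $v$ in the $\lambda^{\pm1}$-eigenlines are nonzero, and $(v,g^nv)=\lambda^n(v_+,v_-)+O(1)$ is unbounded. For large $n$ and $w=g^nv$, the plane $\langle v,w\rangle$ is therefore hyperbolic. The element $s_vs_w\in G$ is the identity on its complement, and has trace $4(v,w)^2/(v^2)^2-2>2$ on the plane. So it has Salem degree $2$.
\end{proof}

\begin{proposition}\label{prop:nocusp}
Let $L$ be even and $\Gamma=\Gamma(L)$. Suppose $\sE_\infty(\Gamma)=\emptyset$ and $\SD(\Gamma)\ne\{0\}$. Then $\rk L\le5$ and $2\in\SD(\Gamma)$.
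\end{proposition}

\begin{proof}
By Theorem \ref{thm:nikulin}, $\rk L\le5$. So we may assume that some $g\in\Gamma$ has a Salem factor $S$ of degree $4$, and $\rk L\in\{4,5\}$. We are free to change the chamber defining $\Gamma$.

\smallskip
{\it Case 1: $\rk L=5$.} By Theorem \ref{thm:nikulin}, $L=\Z h\oplus R$ with $h^2>0$ and $R=D_4$ or $A_2\oplus A_2$. Choose simple roots of $R$, with Weyl vector $y$. For small $t>0$, the point $h+ty$ lies in a chamber. It is fixed by the diagram automorphisms of $R$, so these belong to $\Gamma$. In both cases there are two different diagram automorphisms which exchange two simple roots $r,r'$ and fix the others. They are reflections in two non-proportional vectors $r-r'$. The complement of $\ker S(g)$ is a line, so Lemma \ref{lem:reflection} applies to one of them.

\smallskip
From now on $\rk L=4$. It suffices to find $p\in\{2,3\}$ and $v\in L$ with
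\begin{equation}\label{eq:v}
v^2=-2p,\qquad(v,L)\subset p\Z.
\end{equation}
Indeed, then $s_v\in{\rm O}^+(L)$. As $v$ is not proportional to a root, $v^\perp$ meets the interior of a chamber. So $s_v$ preserves this chamber, and Lemma \ref{lem:reflection} applies. We will also use the following fact:
\begin{itemize}
\item[$(*)$] If $v^2=-2p$ and $(v,L)\not\subset p\Z$, then $L\otimes\Z_p$ contains an isotropic vector $e'$ with $(e',v)\in\Z_p^\times$.
\end{itemize}
To see it, take $x\in L$ with $p\nmid(x,v)$, and apply Hensel's lemma to $(x+tv)^2/2=x^2/2+(x,v)t-pt^2$.

\smallskip
{\it Case 2: $\rk L=4$ and $L$ is isotropic.} Let $e\in L$ be primitive and isotropic, and write $(e,L)=l(e)\Z$. By Theorem \ref{thm:nikulin} i), $e^\perp/\Z e$ is $A_1\oplus A_1$ or $A_2$, since these lattices have no proper even overlattice. Which one occurs does not depend on $e$, because $\det L=-l(e)^2\det(e^\perp/\Z e)$. Put $p=2$ in the first case and $p=3$ in the second. The difference of the two simple roots lifts to a vector $v_e\in e^\perp$ with $v_e^2=-2p$ and $(v_e,e^\perp)\subset p\Z$.

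If $v_e$ satisfies \eqref{eq:v}, we are done. Otherwise let $e'$ be given by $(*)$. The rational points of a smooth isotropic quadric are dense in its $p$-adic points. Approximating $e'$, we obtain a primitive isotropic $f\in L$ with $p\nmid l(f)$. Write $L=f^\perp\oplus\Z x$ as a group, so that $p\nmid(f,x)$. Then $v=v_f+jf$ satisfies \eqref{eq:v} for a suitable $j\in\Z$.

\smallskip
{\it Case 3: $\rk L=4$ and $L$ is anisotropic.} Let $R\subset L$ be a negative definite sublattice spanned by roots, possibly zero, of the largest possible rank.

Suppose $\rk R=3$. If $R=A_1^{\oplus3}$ or $A_3$, put $p=2$. If $R=A_1\oplus A_2$, put $p=3$. In each case the difference $v$ of two suitable simple roots has $v^2=-2p$. Moreover $R$ is isotropic over $\Q_q$ for every prime $q\ne p$. This is clear for odd $q\nmid\det R$. For $R=A_1\oplus A_2$ and $q=2$, apply Hensel's lemma to $x^2+xy+y^2+w^2$. By the Hasse--Minkowski theorem, $L$ is then anisotropic over $\Q_p$. So $(*)$ shows that $v$ satisfies \eqref{eq:v}.

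Suppose $\rk R\le2$. Choose a hyperbolic sublattice $P\subset R^\perp$ of rank $2$. It is anisotropic, so by Pell's equation it has an isometry of Salem degree $2$. A power of it extends to $g'\in{\rm O}^+(L)$, acting trivially on $P^\perp$. A root orthogonal to a vector of $P_\R$ of positive square spans a negative definite lattice together with $R$. By maximality, it lies in $R_\Q$, and hence in $P^\perp$. Take $h\in P$ in the positive cone, and $y\in P^\perp\otimes\R$ orthogonal to no root of $P^\perp$. By local finiteness, for small $t>0$ no root hyperplane meets the segment from $h+ty$ to $g'(h)+ty=g'(h+ty)$. So $g'$ preserves a chamber, and $2\in\SD(\Gamma)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:group} and \ref{thm:appl}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The space $V=L_\infty(G)\otimes\Q$ is $G$-stable and hyperbolic. So $G$ acts on the negative definite lattice $L_\infty(G)^\perp$ through a finite group. Hence all Salem degrees are even integers in $[0,d]$, and $L_\infty(G)^\perp\subset E(G)$. Conversely, let $x\in E(G)$ and $e\in\sE_\infty(G)$. By Lemma \ref{lem:eichler}, $x$ is fixed by a power of an Eichler transformation $T_{e,v}$. So $N_{e,v}(x)=0$, and $(x,e)=0$. This proves $E(G)=L_\infty(G)^\perp$.

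If $T_{e,v}\in G$ is an Eichler transformation, then $e\in V$. Also $v\in V$, because $V$ is stable under $N_{e,v}$ and is not contained in $e^\perp$. Start with the two transformations of Proposition \ref{prop:three}, and let $W_0\subset V$ be the $3$-dimensional span of their vectors. If $W_j\ne V$, choose $e\in\sE_\infty(G)\setminus W_j$ and an Eichler transformation $T_{e,v}\in G$, and put $W_{j+1}=W_j+\Q e+\Q v$. The dimension grows by $1$ or $2$ at each step, until it reaches $d$. So $2\lfloor\dim W_j/2\rfloor$ takes every even value in $[2,d]$. By Lemma \ref{lem:irreducible}, all these values lie in $\SD(G)$. Finally, the identity has Salem degree $0$.
\end{proof}

\begin{lemma}\label{lem:lattice}
For every K3 surface $X$, we have $\SD(X)=\SD(\Gamma_X)$. If $\rk L_\infty(X)=1$, or if $L_\infty(X)=0$ and $\rho(X)\ge6$, then this set is $\{0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:K3} i), $L_\infty(X)=L_\infty(G_X)=L_\infty(\Gamma_X)$. If this lattice has rank $\ge2$, apply Theorem \ref{thm:group} to both groups. If it has rank $1$, then $\Gamma_X$ fixes a primitive isotropic vector $e$. Since $e^\perp/\Z e$ is definite, all eigenvalues are then roots of unity. If it is zero and $\rho(X)\ge6$, then $\Gamma_X$ is finite by Theorem \ref{thm:nikulin}. In the remaining case $\rho(X)\le5$, and we apply Lemma \ref{lem:K3} ii).
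\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lattice}, either $\rk L_\infty(X)\ge2$, or $L_\infty(X)=0$ and $\rho(X)\le5$. In the first case, all assertions follow from Theorem \ref{thm:group} applied to $G_X$. In the second case, $\SD(X)\subset\{0,2,4\}$, and $2\in\SD(X)$ by Proposition \ref{prop:nocusp} and Lemma \ref{lem:lattice}. Then Lemma \ref{lem:max}, applied to $G_X$, gives $\max\SD(X)=2\lfloor d/2\rfloor$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:appl}]
1) We compare chambers as in \cite{Br16}. View $\NS(X)$ as a sublattice of $\NS(Y)$. The ample cone of $Y$ lies in a unique chamber of $\NS(X)$. For $g\in\Gamma_Y$, some positive power of $g$ preserves $\NS(X)$, and hence this chamber. So $\SD(\Gamma_Y)\subset\SD(\Gamma_X)$, and we conclude by Lemma \ref{lem:lattice}.

2) Let $Y$ be the supersingular K3 surface of Artin invariant $1$ over the same field. In every characteristic, $\NS(X)$ embeds in $\NS(Y)$ with finite index (\cite{RS81}, see \cite[Lemma 2.1]{Br16}). By Theorem \ref{thm:known} (1) and part 1), $22\in\SD(X)$. Theorem \ref{thm:main} gives the remaining degrees.
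\end{proof}

\begin{remark}
\begin{itemize}
\item[i)] Theorem \ref{thm:group} applies to any group of automorphisms of any smooth projective surface, acting on the N\'eron-Severi group modulo torsion, provided $\rk L_\infty\ge2$.
\item[ii)] For general groups, some hypothesis is needed to exclude gaps: a cyclic group generated by an isometry of Salem degree $4$ has $\SD=\{0,4\}$. That Theorem \ref{thm:main} needs no fibration is due to Proposition \ref{prop:nocusp}, a special property of the groups $\Gamma(L)$.
\end{itemize}
\end{remark}

\end{document}
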